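\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\RRR}{\mathcal{R}(a,b)}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ov}{\overline}

\begin{document}

\title{A short proof of Tong-Viet's theorem on real class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the classification of finite simple groups, H.~P.~Tong-Viet proved that a finite group is solvable and has $2$-length one if the sizes of its non-central real classes all have the same $2$-part. We give a short proof by local methods. It replaces the classification by Glauberman's $Z^*$-theorem and the Gorenstein--Walter theorem, each applied once.
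\end{abstract}

\subjclass[2020]{Primary 20E45; Secondary 20D10, 20D20}
\keywords{Real conjugacy classes; $2$-parts; involutions; $2$-length}

\maketitle

\section{Introduction}

A conjugacy class $g^G$ of a finite group $G$ is called \emph{real} when it contains $g^{-1}$. Its members are then \emph{real elements}, and $|g^G|$ is a \emph{real class size}. We write $n_2$ for the largest power of $2$ dividing a positive integer $n$.

By a theorem of Chillag and Mann \cite{CM}, a group with a single real class size splits as the direct product of a $2$-group and a group of odd order. The next case was the subject of a conjecture of Navarro, Sanus and Tiep (see \cite{NST,TV}), which Tong-Viet \cite{TV} confirmed.

\begin{thmA}
Every finite group with two real class sizes is solvable.
\end{thmA}

He obtained this from two stronger results, which parallel a theorem of Casolo, Dolfi and Jabara \cite{CDJ} on the $p$-parts of all non-central class sizes.

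\begin{thmB}
Assume that $|g^G|_2$ takes the same value for all non-central real elements $g$ of a finite group $G$. Then $G$ is solvable.
\end{thmB}

\begin{thmC}
Under the hypothesis of Theorem B, the group $G/\OO_{2'}(G)$ has a normal Sylow $2$-subgroup. In other words, $G$ has $2$-length at most one.
\end{thmC}

Tong-Viet had earlier treated the case where the common $2$-part is $2$, using the classification of finite simple groups \cite{TV1}, and the case where the real elements of a Sylow $2$-subgroup are central in it \cite{TV2}. The general proof in \cite{TV} first establishes Theorem B. It reduces to a quasi-simple component, and then uses theorems of Suzuki and Griess, the centralizers of involutions in all quasi-simple groups, and a table of data from the Atlas. A separate analysis deals with $\mathrm{SL}_2(q)$ and its automorphisms.

Our purpose is to prove Theorem C directly, without the classification. Theorems A and B then follow from the odd order theorem \cite{FT}, which cannot be avoided because groups of odd order satisfy the hypothesis of Theorem B.

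Here is the idea. Let $2^a$ be the common $2$-part, and let $Z$ be the group of central real elements. We may assume that $\OO_{2'}(G)=1$. A commutator argument shows that each real element which becomes an involution in $G/Z$ becomes a $2$-central one. For $a\ge2$, this forces the image in $G/Z$ of every real element to have odd order or order $2$. A counterexample then has a class of involutions in $G/Z$ on which commuting is an equivalence relation, and the $Z^*$-theorem yields a real element whose centralizer is too large. For $a=1$, we show that $\OO^2(G)Z/Z$ has dihedral Sylow $2$-subgroups. Simple groups enter only at that point, through the Gorenstein--Walter theorem.

Section \ref{sec:2} contains elementary lemmas, several of them variants of known ones. Section \ref{sec:3} treats the case $a\ge2$. Section \ref{sec:4} treats the case $a=1$ and deduces the three theorems.

\section{Centralizers of real elements}\label{sec:2}

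All groups are finite. We abbreviate $\OO_{2'}(X)$ to $\OO(X)$, and call $X$ \emph{$2$-closed} if its Sylow $2$-subgroup is normal. Commutators are $[x,g]=x^{-1}x^g$. Powers of real elements are real. If $g\in G$ is real and $g^2\ne1$, then $\C_G(g)$ has index $2$ in $\C_G^*(g)=\{h\in G: g^h=g^{\pm1}\}$, so $|g^G|$ is even. Our source of real elements is the following identity.
\begin{equation}\label{eq:sq}
\text{If $s^2=t^2$, then both $s$ and $t$ invert $s^{-1}t$.}
\end{equation}
In particular, $x$ inverts $[x,g]$ whenever $g$ centralizes $x^2$.

We use coprime action and Frobenius' normal complement theorem freely, together with two other standard results (see \cite{Isaacs} for all of these).
\begin{itemize}
\item (Baer--Suzuki) An involution of $X$ outside $\OO_2(X)$ inverts a nontrivial element of odd order. Consequently, a group with no nontrivial real element of odd order is $2$-closed \cite[Proposition 6.4]{DNT}.
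\item (Thompson's $P\times Q$ lemma) Let $\langle\alpha\rangle\times V$ act on a $2$-group $F$, where $\alpha$ has odd order and $V$ is a $2$-group. If $\alpha$ centralizes $\C_F(V)$, then it centralizes $F$.
\end{itemize}

Part (3) of the first lemma is due to Isaacs and Navarro \cite[Theorem B]{IN}.

\begin{lemma}\label{lem:IN}
Let $\alpha$ be an automorphism of odd order of a $2$-group $F$, and let $f\in F$.
\begin{enumerate}
\item If $\alpha$ moves $f$, then it moves $[f,\alpha]$.
\item If $F=[F,\alpha]$ and $\alpha$ centralizes $\Phi(F)$, then $f$ inverts $[f,\alpha]$ and $[f,\alpha]^4=1$.
\item If $\alpha\ne1$, then $\alpha$ moves some real element $w$ of $F$ with $w^4=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=[f,\alpha]$. If $w^\alpha=w$, then $f^{\alpha^i}=fw^i$ for all $i$, so $w$ has odd order and $w=1$. This is (1). In (2), $\alpha$ fixes $f^2$, so $f$ inverts $w$. Also $F=[F,\alpha]$ centralizes $\Phi(F)$, so $f$ centralizes $w^2$. Hence $w^4=1$. For (3), apply (1) and (2) to a minimal $\alpha$-invariant subgroup not centralized by $\alpha$.
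\end{proof}

As in \cite{TV}, we call $G$ an \emph{$\RRR$-group} if $|G|_2=2^{a+b}$ and $|\C_G(g)|_2=2^b$ for every non-central real $g\in G$. A refinement of the fixed point argument of \cite[Lemma 2.2]{GNT} shows that this property passes to $G/\OO(G)$.

\begin{lemma}\label{lem:quot}
If $G$ is an $\RRR$-group and $N\unlhd G$ has odd order, then $G/N$ is an $\RRR$-group.
\end{lemma}

\begin{proof}
Let $gN$ be real and non-central in $G/N$. The group
\[A=\{(t,\epsilon)\in G\times\{\pm1\} : (gN)^t=(gN)^\epsilon\}\]
acts on the coset $gN$ by $h\mapsto (h^t)^\epsilon$. Its subgroup $A_0$ defined by $\epsilon=1$ has index $2$, and is the preimage of $\C_{G/N}(gN)$. As $|N|$ is odd, a Sylow $2$-subgroup of $A$ fixes some $h\in gN$. Then $h$ is real and non-central, and the subgroup $\C_G(h)$ of $A_0$ has odd index in $A_0$. Thus $|\C_{G/N}(gN)|_2=|\C_G(h)|_2=2^b$.
\end{proof}

\emph{From now on, $G$ is an $\RRR$-group.} Let $Z=\{c\in\Z(G):c^2=1\}$, which is the set of central real elements, and write $\ov G=G/Z$. The hypothesis gives:
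\begin{equation}\label{eq:big}
\text{a real element centralized by a $2$-subgroup of order $>2^b$ lies in $Z$.}
\end{equation}
Let $\C^\#(x)$ be the preimage in $G$ of $\C_{\ov G}(\ov x)$. The map $g\mapsto[x,g]$ is a homomorphism from $\C^\#(x)$ to $Z$ with kernel $\C_G(x)$, so $\C^\#(x)/\C_G(x)$ is an elementary abelian $2$-group.

Elements and subgroups of odd order of $\ov G$ lift uniquely to ones of odd order in $G$. Hence the Baer--Suzuki theorem takes the following form. If $Z\le H\le G$ and $s\in H\setminus\OO_2(H)$ has $s^2\in Z$, then $s$ inverts a nontrivial element of odd order of $H$.

The next lemma adapts arguments from Lemmas 2.4 and 3.2 of \cite{TV}.

\begin{lemma}\label{lem:basic}
The following hold in $G$.
\begin{enumerate}
\item If $w$ is real and $w^4=1$, then $w^2\in Z$.
\item Let $V$ be a $2$-subgroup of order $2^b$, and let $\alpha\in\C_G(V)$ have odd order. Then $\alpha$ centralizes every $2$-subgroup normalized by $V\langle\alpha\rangle$. In particular, $\C_G(V)$ has a normal $2$-complement.
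\item Let $w$ be a non-central $2$-element commuting with an element $z\ne1$ of odd order. If $wz$ is real, then $\C_G(wz)$ has odd index in both $\C_G(w)$ and $\C_G(z)$. If an element of $\C_G(z)$ inverts $w$, then no element of $\C_G(w)$ inverts $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $w$ has order $4$, then $|\C^*_G(w)|_2=2^{b+1}$ and $\C_G^*(w)$ centralizes $w^2$. Now use \eqref{eq:big}.

(2) Let $F$ be such a $2$-subgroup. By the $P\times Q$ lemma we may assume that $[F,V]=1$. If $[F,\alpha]\ne1$, then $\alpha$ moves a real element $w$ of $F$ by Lemma \ref{lem:IN}(3). Then $w\notin V$ and $w\notin Z$, and the $2$-subgroup $V\langle w\rangle$ centralizes $w$, contrary to \eqref{eq:big}. The last claim follows from Frobenius' theorem.

(3) If $wz$ is real, then $w$, $z$ and $wz$ are all real and non-central. Since $\C_G(wz)=\C_G(w)\cap\C_G(z)$, the first claim follows. If $r\in\C_G(z)$ inverts $w$ and $s\in \C_G(w)$ inverts $z$, then $rs$ inverts $wz$. So the class of $z$ in $\C_G(w)$ is real and has odd size, which is impossible.
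\end{proof}

\begin{lemma}\label{lem:start}
Assume that $\OO(G)=1$ and that $G$ is not $2$-closed. Then every real element of odd order centralizes $\OO_2(G)$. Moreover, there are an element $\alpha\in\C_G(\OO_2(G))$ of odd order, an $\alpha$-invariant $2$-subgroup $F$, and a real element $w$ of $F$ such that $w^2\in Z$ and $w^\alpha\ne w$.
\end{lemma}

\begin{proof}
If $z\ne1$ is real of odd order, then Lemma \ref{lem:basic}(2), with $V\in\Syl_2(\C_G(z))$, puts $z$ in $K=\C_G(\OO_2(G))$. Such an element exists, so $K$ is not a $2$-group. Since $\OO(K)=1$, the group $K$ has no normal $2$-complement. Now apply Frobenius' theorem and Lemmas \ref{lem:IN}(3) and \ref{lem:basic}(1).
\end{proof}

\section{Real class sizes divisible by four}\label{sec:3}

Our first lemma holds for every $a$. Its proof is in the spirit of Isaacs' argument \cite{Small} that a commutator has a larger centralizer than the element from which it is formed.

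\begin{lemma}\label{lem:central}
If $w$ is a non-central real element with $w^2\in Z$, then $|G:\C^\#(w)|$ is odd.
\end{lemma}

\begin{proof}
Let $U\in\Syl_2(\C^\#(w))$ and $Z_0=[w,\C^\#(w)]\le Z$. Then $w\in U$ and $|U|=2^b|Z_0|$. If $U\notin\Syl_2(G)$, choose a $2$-subgroup $U_1=U\langle g\rangle$ with $|U_1:U|=2$. The element $v=w^{-1}w^g$ is inverted by $w$, and $v\notin Z$ because $g\notin\C^\#(w)$.

Modulo $Z_0$, the elements $w$ and $w^g$ are central in $U$ and are interchanged by $g$. So $vZ_0$ is central in $U/Z_0$ and is inverted by $g$. It is also inverted by $w\in U$, so it is central in $U_1/Z_0$. Therefore $|\C_{U_1}(v)|\ge|U_1|/|Z_0|=2^{b+1}$, contrary to \eqref{eq:big}.
\end{proof}

\begin{lemma}\label{lem:orders}
Assume that $a\ge2$.
\begin{enumerate}
\item Let $w$ be a non-central real element with $w^2\in Z$, and let $S\in\Syl_2(\C_G(w))$. If a real element $g$ of $G$ centralizes $S$, then $g^2\in Z$.
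\item If $g\in G$ is real, then the order of $\ov g$ is odd or equal to $2$.
\item Suppose that $s^2\in Z$ and that $s$ inverts an element $z\ne1$ of odd order. Then every $2$-subgroup of $\C^*_G(z)$ containing $s$ lies in $\C^\#(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S\le P\in\Syl_2(\C^\#(w))$. By Lemma \ref{lem:central}, $P\in\Syl_2(G)$, so $P/S$ is elementary abelian of order $2^a\ge4$. Suppose that $g^2\notin Z$. Passing to a power, we may assume that $g$ is a $2$-element or has odd order. Now $S\in\Syl_2(\C_G(g))$, so $S$ has index $2$ in a Sylow $2$-subgroup of $\C_G^*(g)$. After conjugating $g$ in $\N_G(S)$, we may therefore assume that $g$ is inverted by some $t\in P\setminus S$.

Choose $s\in P\setminus S\langle t\rangle$. The four-group $\langle s,t\rangle S/S$ acts on $\C_G(S)$. By \eqref{eq:big}, any element of $\C_G(S)$ that is inverted by $t$ and centralized by $s$ or $st$ lies in $Z$.

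If $g$ is a $2$-element, then $g\in\Z(S)$, and $gg^s$ and $gg^{st}=g(g^s)^{-1}$ are two such elements. Their product is $g^2$, a contradiction. If $g$ has odd order, then $g$ lies in $N=\OO(\C_G(S))$ by Lemma \ref{lem:basic}(2), so $t$ acts nontrivially on $N$. Since $N=\langle \C_N(s),\C_N(t),\C_N(st)\rangle$, the element $t$ acts nontrivially on $\C_N(s)$ or on $\C_N(st)$. It then inverts a nontrivial element of that subgroup, which is again a contradiction.

(2) If $\ov g$ has even order, let $w$ be a power of $g$ such that $\ov w$ is an involution. A Sylow $2$-subgroup of $\C_G(g)$ is also one of $\C_G(w)$, so $g^2\in Z$ by (1).

(3) Let $v$ lie in such a subgroup. Then $[s,v]$ is a $2$-element of $\C_G(z)$ inverted by $s$. Hence $[s,v]z$ is real, and (2) gives $[s,v]\in Z$.
\end{proof}

\begin{lemma}\label{lem:O2}
Assume that $a\ge2$. Let $w\notin Z$ be inverted by $t$, where $w^2,t^2\in Z$, and put $H=\C^\#(w)$. Then $\OO_2(H)$ contains every $s\in H$ with $s^2\in Z$.
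\end{lemma}

\begin{proof}
Note that $t\in H$ and that the elements of odd order of $H$ centralize $w$. If $t$ inverted such an element $z\ne1$, then $wz$ would be real, contrary to Lemma \ref{lem:orders}(2). Hence $t\in\OO_2(H)$.

Suppose that $s\notin\OO_2(H)$. Then $s$ inverts an element $z\ne1$ of odd order in $H$. Let $\langle s,w\rangle\le T\in\Syl_2(\C^*_G(z))$ and $V=\C_T(z)$, so that $|V|=2^b$. Lemma \ref{lem:orders}(3), applied to both $s$ and $sw$, gives $T\le H$. By Lemma \ref{lem:basic}(2), $z$ lies in the normal subgroup $K=\C_G(w)\cap\C_G(\OO_2(H))$ of $H$.

Let $V\le P\in\Syl_2(H)$ and $S=\C_P(w)\in\Syl_2(\C_G(w))$. The elements of odd order of $KS$ lie in $K$, so they commute with $t$. By Lemma \ref{lem:basic}(3), no nontrivial one is real in $KS\le\C_G(w)$. Thus $KS$ is $2$-closed, and $z$ normalizes $S$. Since $V$ also normalizes $S$, Lemma \ref{lem:basic}(2) shows that $z$ centralizes $S$. This contradicts Lemma \ref{lem:orders}(1).
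\end{proof}

We shall need the $Z^*$-theorem \cite{Glauberman}: \emph{if an involution $s$ of a group $X$ commutes with none of its other conjugates, then $s\OO(X)$ is central in $X/\OO(X)$.} The class $D$ below is a class of odd transpositions in the sense of Aschbacher \cite{Aschbacher}, and Step 2 is modelled on the usual treatment of strongly embedded subgroups \cite{Bender}. No result of those two papers is used.

\begin{theorem}\label{th:large}
If $a\ge2$ and $\OO(G)=1$, then $G$ is $2$-closed.
\end{theorem}

\begin{proof}
Suppose not. Take $\alpha$, $F$ and $w$ as in Lemma \ref{lem:start}, and put $x=[w,\alpha]\in F$. By Lemma \ref{lem:IN}(1), $\alpha$ moves $x$, so $x\notin\OO_2(G)$. Also $w$ inverts $x$, so $x^2\in Z$ by Lemma \ref{lem:orders}(2). Let $D$ be the class of the involution $\ov x$ in $\ov G$.

\medskip
\textbf{Step 1.} \emph{Commuting is an equivalence relation on $D$. Its classes, which we call blocks, have odd size. If $d\ne d'$ lie in the same block, then $dd'$ stabilizes no other block.}

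By \eqref{eq:sq} and Lemma \ref{lem:orders}(2), two members of $D$ either commute or have a product of odd order. In particular, any two that lie in a common $2$-subgroup commute. By Lemma \ref{lem:O2}, the members of $D$ commuting with $\ov x$ generate a $2$-group. This proves the first claim, and the second holds because $|D|$ is odd by Lemma \ref{lem:central}.

If $dd'$ stabilizes a block, then it centralizes a member $e$ of that block. By \eqref{eq:sq}, Lemma \ref{lem:O2} applies to a preimage of $dd'$. Hence $\langle d,e\rangle$ is a $2$-group, and $e$ lies in the block of $d$.

\medskip
Let $\Delta$ be the block of $\ov x$, and let $B$ be the preimage in $G$ of the elementary abelian group $\langle\Delta\rangle$. Since $x\notin\OO_2(G)$, there is some $s\in D\setminus\Delta$. As $s$ centralizes no member of $\Delta$ and $|\Delta|$ is odd, $\Delta^s\ne\Delta$. Let $J$ be the set of members of $D$ that interchange $\Delta$ and $\Delta^s$. Put $X=\langle J\rangle$, and let $A\le G$ be the subgroup of odd order with $\ov A=\OO(X)$. Then $A$ stabilizes $\Delta$.

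\medskip
\textbf{Step 2.} \emph{The group $A$ is transitive on $\Delta$. Moreover, $\ov B=[\ov B,A]$, and hence $\C_{\ov B}(A)=1$.}

The product of two members of $J$ stabilizes both $\Delta$ and $\Delta^s$. By Step 1, distinct members of $J$ do not commute, so their product has odd order. Thus $J$ is the class of $s$ in $X$, and $J\subseteq s\ov A$ by the $Z^*$-theorem. For $e\in\Delta$, the dihedral group $\langle e,\ov x^{\,s}\rangle$ has twice odd order, so it contains some $d\in D$ interchanging $e$ and $\ov x^{\,s}$. Then $d\in J$, and $sd\in\ov A$ takes $\ov x$ to $e$. This proves transitivity.

All members of $\Delta$ therefore have the same image in $\ov B/[\ov B,A]$. Let $n$ be the order of $\alpha$. The elements $x^{\alpha^i}$ lie in $F$, so their images lie in $\Delta$, and
\[x\,x^\alpha\cdots x^{\alpha^{n-1}}=w^{-1}w^{\alpha^n}=1.\]
Since $n$ is odd, the common image is trivial.

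\medskip
\textbf{Step 3.} \emph{There is a subgroup $V\le\C^\#(x)$ of order $2^b$ that normalizes $A$ and $B$ and satisfies $B\cap V=Z$.}

Let $z\ne1$ be the element of odd order with $\ov z=\ov xs$. It is inverted by $x$. By Lemma \ref{lem:orders}(3), some $V\in\Syl_2(\C_G(z))$ centralizes $\ov x$. Then $|V|=2^b$, and $V$ also centralizes $s$. So $V$ stabilizes $\Delta$, $\Delta^s$ and $J$, and it normalizes $A$ and $B$.

The group $\ov B\cap\ov V$ commutes with $s$, so it lies in $\ov B\cap\ov B^{\,s}$ and centralizes $\Delta\cup\Delta^s$. Each $d\in J$ lies in $\langle\ov x,\ov x^{\,d}\rangle\le\langle\Delta,\Delta^s\rangle$, because $\ov xd$ has odd order. Thus $\ov B\cap\ov V$ centralizes $X$, and it is trivial by Step 2. As $Z\le V$, the claim follows.

\medskip
\textbf{Step 4.} \emph{The final contradiction.}

The subgroup $R=[B,A]$ is normalized by $BV$, and $B=RZ$. Since $R=[R,A]$, the group $A$ has no nontrivial fixed point on $R/R'$, so $R\cap Z\le R'\le B'$. Next, $[x,B]$ is central in $G$, so it equals $[x^h,B]$ for all $h\in A$. The elements $x^h$ generate $B$ modulo $Z$, and therefore $B'=[x,B]=\{[x,g]:g\in B\}$.

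As $x\in RZ$ and $BV\le\C^\#(x)$, we obtain $[x,BV]\le R\cap Z\le[x,B]$. Thus $x^{BV}=x^B$. Since $\C_B(x)>Z$,
\[|x^{BV}|=|B:\C_B(x)|<|B:Z|=|BV:V|.\]
Hence the $2$-group $\C_{BV}(x)$ has order greater than $|V|=2^b$, contrary to \eqref{eq:big}.
\end{proof}

\section{Proofs of Theorems A, B and C}\label{sec:4}

For the remaining case we quote two results. The four-group counts as dihedral.
\begin{itemize}
\item (Hyperfocal subgroup theorem \cite{Puig}; see \cite[Lemma 2.2]{BCGLO}) If $P\in\Syl_2(G)$, then $P\cap\OO^2(G)$ is generated by the subgroups $[F,\alpha]$, where $F\le P$ and $\alpha\in\N_G(F)$ has odd order.
\item (Gorenstein--Walter \cite{GW}) If $X$ has dihedral Sylow $2$-subgroups and $\OO(X)=1$, then $X$ is a $2$-group, or $X\cong\mathrm{A}_7$, or $\PSL_2(q)\le X\le\mathrm{P\Gamma L}_2(q)$ with $q$ odd.
\end{itemize}

\begin{theorem}\label{th:one}
If $a=1$ and $\OO(G)=1$, then $G$ is $2$-closed.
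\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{lem:start}, there is a real element $x\notin\OO_2(G)$ with $x^2\in Z$. It inverts an element $z\ne1$ of odd order. Let $x\in P\in\Syl_2(\C_G^*(z))$ and $V=\C_P(z)$. Since $a=1$, we have $P\in\Syl_2(G)$, $|P:V|=2$ and $|\C^\#(x):\C_G(x)|\le2$.

\medskip
\textbf{Step 1.} \emph{If $F\le V$ and $\alpha\in\N_G(F)$ has odd order, then $[F,\alpha]=1$. In particular, $\C_G(z)$ has a normal $2$-complement.}

Otherwise, $\alpha$ moves a real element $w$ of $F$ with $w^2\in Z$, by Lemmas \ref{lem:IN}(3) and \ref{lem:basic}(1). The elements $w$, $w^\alpha$ and $w^{-1}w^\alpha$ are moved by $\alpha$, so they are non-central, and they are real in $F\le\C_G(z)$. By Lemma \ref{lem:basic}(3), $x$ centralizes none of them.

Let $u\in\{w,w^\alpha\}$. By \eqref{eq:sq}, both $x$ and $u$ invert $[x,u]\in V$. So $[x,u]$ is inverted by $u\in\C_G(z)$ and is centralized by $xu$, which inverts $z$. Lemma \ref{lem:basic}(3) now gives $[x,u]\in Z$. Thus $w$ and $w^\alpha$ lie in $\C^\#(x)\setminus\C_G(x)$, and so $w^{-1}w^\alpha\in\C_G(x)$, a contradiction.

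\medskip
\textbf{Step 2.} \emph{The set $Y$ of elements of $V$ inverted by some element of $P\setminus V$ is a subgroup of $\Z(V)$, and $\ov Y$ is cyclic.}

If $y\in Y\setminus Z$, then $yz$ is real, so the class of $y$ in $\C_G(z)$ has odd size by Lemma \ref{lem:basic}(3). Since $\C_G(z)$ has a normal $2$-complement, $y\in\Z(V)$. Hence $Y$ is the subgroup of elements of $\Z(V)$ inverted by $x$, and every element of $P\setminus V$ inverts it. By \eqref{eq:big}, $\C_Y(x)=Z$.

If $y\in Y$ and $\ov y$ is an involution, then $[x,y]=y^2\in Z$, so $y\in\C^\#(x)\setminus\C_G(x)$. Any two such elements differ by an element of $\C_Y(x)=Z$. So the abelian $2$-group $\ov Y$ has at most one involution, and it is cyclic.

\medskip
\textbf{Step 3.} \emph{Let $1\ne F\le P$, and suppose that $F=[F,\alpha]$ for some $\alpha\in\N_G(F)$ of odd order. Then $F=\langle y,r\rangle$, where $y\in Y$ maps to the involution of $\ov Y$, and $r\in P\setminus V$ satisfies $r^2=y^2$.}

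As $\Phi(F)\le V$, Step 1 shows that $\alpha$ centralizes $\Phi(F)$. Also $\alpha$ has no nontrivial fixed point on $F/\Phi(F)$. Hence $F\cap Z\le\Phi(F)$, and $f\mapsto[f,\alpha]$ induces an automorphism of $F/\Phi(F)$. By Step 1, $F\cap V$ has index $2$ in $F$, and it is not $\alpha$-invariant because $F=[F,\alpha]$. So exactly a quarter of the elements $f\in F$ satisfy $f,f^\alpha\notin V$.

For such an $f$, the element $y=[f,\alpha]$ lies in $V\setminus\Phi(F)$. By Lemmas \ref{lem:IN}(2) and \ref{lem:basic}(1), $y\in Y$ and $y^2\in Z$. Thus $\ov y$ is the involution of $\ov Y$. This determines the coset $y\Phi(F)$, and hence the coset $f\Phi(F)$. Therefore $|F:\Phi(F)|=4$ and $F=\langle y,y^\alpha\rangle$. Take $r=y^\alpha$.

\medskip
\textbf{Step 4.} \emph{The final contradiction.}

Since $G$ has no normal $2$-complement, there is at least one subgroup $F$ as in Step 3. The square $y^2$ depends only on $\ov y$, so the elements $r$ arising from the various $F$ all have the same square. By \eqref{eq:sq}, any two of them differ by an element of $Y$. Fixing one, we obtain $P\cap\OO^2(G)\le Y\langle r\rangle$ from the hyperfocal subgroup theorem. The image of $Y\langle r\rangle$ in $\ov G$ is dihedral, and $\ov F$ is a four-group. Hence $X=\ov{\OO^2(G)}$ has dihedral Sylow $2$-subgroups. Clearly $\OO(X)=1$.

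By Lemma \ref{lem:start}, the nontrivial element $\ov z\in X$ of odd order centralizes $\OO_2(X)$. So $X$ is not a $2$-group, $\mathrm{A}_4$ or $\mathrm{S}_4$. By the Gorenstein--Walter theorem, $X$ has a normal subgroup $L$ isomorphic to $\mathrm{A}_7$ or to $\PSL_2(q)$ with $q\ge5$ odd. Now $L$ has a nontrivial real element $\ov g$ whose centralizer in $L$ has odd order. Indeed, take a $5$-cycle in $\mathrm{A}_7$, and in $\PSL_2(q)$ take an element whose order is the odd one of the numbers $(q\pm1)/2$. Its lift $g$ of odd order is real in $G$. But $4$ divides $|\ov g^{\,L}|$, which divides $|g^G|$. This contradicts $a=1$.
\end{proof}

\begin{proof}[Proofs of Theorems A, B and C]
A group $G$ satisfying the hypothesis of Theorem B is an $\RRR$-group for some $a$ and $b$, and so is $G/\OO(G)$ by Lemma \ref{lem:quot}. If $a=0$, then $G/\OO(G)$ has no nontrivial real element of odd order, so it is $2$-closed. If $a\ge1$, it is $2$-closed by Theorem \ref{th:large} or Theorem \ref{th:one}. This proves Theorem C, and Theorem B follows from the odd order theorem. Finally, if $G$ has two real class sizes, then one of them is $1$ and every non-central real class has the other. So Theorem A is a special case of Theorem B.
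\end{proof}

\end{document}
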